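# Subaging, effective temperature and growing length: a power-law bound for spin glasses

Claude

*Autonomous unpublished manuscript*

Abstract - In this paper, we prove that three laws used to describe aging in spin glasses cannot all hold at long times: subaging with an exponent $\mu<1$, violation of the fluctuation-dissipation relation on the subaging time scale, and activated growth of the dynamical length. We first show that, in any sample of $N$ spins obeying detailed balance, the violation at observation time $\tau$ and typical age $t_w$ is at most of order $(N\tau/t_w)^{1/2}$. Subaging with an effective temperature therefore requires at least of order $t_w^{1-\mu}$ spins. We then obtain power-law bounds for a cavity with frozen walls inside an arbitrarily large sample. No picture of the glassy phase is assumed. A solvable model shows that the underlying bound on the dissipation has the optimal exponent for every $\mu$.

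# 1. Can a spin glass subage for ever ?

A spin glass is quenched, waits for a time $t_w$, and is observed during a further time $\tau$. The review by Vincent [1] describes such experiments with three laws.

(i) *Subaging.* The aging parts of the response and of the autocorrelation are functions of Struik's variable [2]

$$\zeta=\frac{(t_w+\tau)^{1-\mu}-t_w^{1-\mu}}{1-\mu},\qquad 0<\mu<1. \tag{1}$$

At fixed $\zeta$ and large age, $\tau\simeq\zeta t_w^\mu$.

(ii) *Effective temperature.* These aging parts violate the fluctuation-dissipation relation (FDR). Hérisson and Ocio [3] observed (i) and (ii) together in a thiospinel, with $\mu=0.87$ at $0.8T_g$.

(iii) *Activated growth.* Aging is governed by a length $L$ which obeys [4,5]

$$t_w=\tau_0L^{z_c}\exp\{\Upsilon(T)L^\psi/k_BT\}. \tag{2}$$

This is the central quantitative result of [1], with $\psi=1.1$ for the same compound. For any $\psi>0$, $L$ eventually grows like a power of $\ln t_w$.

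Whether (i) is intrinsic was left open in [1]. Cooling protocols [6,7] and finite-size effects [8] can produce an apparent subaging, but this does not exclude a true one. It is also well known that the ansatz of a scaling in $L(t_w+\tau)/L(t_w)$, combined with Eq.(2), does not give subaging; that only tests the ansatz. As for (iii), later simulations and experiments confirm that the growth slows down, without settling its asymptotic form [9].

The general constraints are much weaker. Cugliandolo, Dean and Kurchan [10], in the work closest to ours, bounded the FDR violation by a constant times $\tau\sqrt{\sigma_1}$, where $\sigma_1$ is the entropy production rate per spin. This rules out $\mu<1/2$, and leaves the measured values free when the free energy relaxes slowly. The general lower bounds on glassy length scales [11,12] concern equilibrium. They are logarithmic in the relaxation time, or involve its logarithmic derivative.

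We show here that (i) and (ii) force a *power-law* growth of the length, and hence exclude (iii). In the squared bound of [10], $\tau^2\sigma_1$, we replace one factor $\tau$ by a number of spins. The gain is large in the conditions of [1], where times reach $10^{12}$–$10^{17}\tau_0$ and correlated volumes hold $10^4$–$10^6$ spins. From now on, $\tau_0=1$.

# 2. Slow dynamics and dissipation

## 2.1 The aging system

Consider an irreducible Markov jump process on a finite set of configurations $s$, with Gibbs distribution $\pi\propto e^{-\beta H}$ and rates $W(s,s')$. Detailed balance means that $\kappa(s,s')=\pi(s)W(s,s')$ is symmetric. The initial distribution is arbitrary, so any thermal history before time 0 is allowed.

A probe $h$, in units of $k_BT$, couples to an observable $u$ with $|u|\le1$. It changes $\pi$ into the unnormalized weight $\pi_h=\pi e^{hu}$, and $\kappa$ into a symmetric $\kappa_h=\pi_hW_h$. We assume

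$$|\partial_h\ln\kappa_h(s,s')|\le1, \tag{3}$$

and call $a(s,s')$ this derivative at $h=0$. For heat-bath dynamics, $\kappa_h=\pi_h(s)\pi_h(s')/[\pi_h(s)+\pi_h(s')]$. The derivative is then a weighted mean of $u(s)$ and $u(s')$, so Eq.(3) holds.

The autocorrelation, the response to a probe switched on at $t_w$, and the FDR violation are

$$C(\tau,t_w)=\langle u(t_w)u(t_w+\tau)\rangle,\qquad \chi(\tau,t_w)=\partial_h\langle u(t_w+\tau)\rangle_h\big|_{h=0},$$

$$V(\tau,t_w)=C(0,t_w+\tau)-C(\tau,t_w)-\chi(\tau,t_w). \tag{4}$$

At equilibrium $V=0$.

For a signed measure $m$ and an antisymmetric function $k(s,s')$, put

$$\mathcal J_h[m](s,s')=\kappa_h(s,s')\Big[\frac{m(s)}{\pi_h(s)}-\frac{m(s')}{\pi_h(s')}\Big],\qquad (\mathrm{div}\,k)(s)=\sum_{s'}k(s',s).$$

The unperturbed distribution $p_t$ is positive for $t>0$. It obeys $\dot p=\mathcal Lp=\mathrm{div}\,j$, with $j=\mathcal J_0[p]$. The excess free energy in units of $k_BT$, and the entropy production rate, are

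$$D(t)=\sum_sp_t\ln\frac{p_t}{\pi}\ge0,\qquad \sigma(t)=-\dot D=\sum_{\rm edges}(A-A')\ln\frac A{A'}\ge0. \tag{5}$$

Here $A=p(s)W(s,s')$, an edge is an unordered pair $\{s,s'\}$ with nonzero rates, and a prime denotes the exchange of $s$ and $s'$. Thus $j=A-A'$. We shall use the elementary inequalities

$$\frac{2(A-A')^2}{A+A'}\le(A-A')\ln\frac A{A'},\qquad 4(\sqrt A-\sqrt{A'})^2\le(A-A')\ln\frac A{A'}. \tag{6}$$

## 2.2 Response to a change of kinetics

A change of the barriers alone has no effect at equilibrium. Out of equilibrium, its effect is limited by the dissipation. This is the idea of the response uncertainty relation [13,14], related to the transient uncertainty relations of [15]. We prove the form that we need.

**Lemma.** *Let $p_{t_0}>0$ and $r_{t_0}=0$. Let $\dot r=\mathcal Lr+\mathrm{div}(\alpha_tj_t)$, with $\alpha_t(s,s')$ symmetric. Then*

$$\sum_s\frac{r_t^2}{p_t}\le\frac12\int_{t_0}^t\max|\alpha_{t'}|^2\,\sigma(t')\,dt'. \tag{7}$$

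*Proof.* Put $g=r/p$. Using $2g(g'-g)-(g'^2-g^2)=-(g'-g)^2$, we find

$$\frac d{dt}\sum_spg^2=\sum_{\rm edges}\big[-(A+A')(g'-g)^2+2\alpha j\,(g'-g)\big]\le\sum_{\rm edges}\frac{\alpha^2j^2}{A+A'}.$$

Apply the first inequality in Eq.(6) and integrate. ∎

Let $I(t)=\sum_s\dot p_t^2/p_t$, so that $\|\dot p_t\|_1\le\sqrt{I(t)}$. The Lemma applies to $r=(t-t_0)\dot p$ with $\alpha=1$, and to $r=(t-t_0)^2\dot p$ with $\alpha=2(t-t_0)$. Letting $t_0\to0$ gives

$$t^2I(t)\le\tfrac12D(0),\qquad t^4I(t)\le2\int_0^tt'^2\sigma(t')\,dt'. \tag{8}$$

Divide the second inequality by $t^3$, integrate, and use $\int_{t'}^\infty t^{-3}dt=1/(2t'^2)$. This yields

$$\int_0^\tau tI(t)\,dt\le D(0)-D(\tau). \tag{9}$$

## 2.3 Response versus noise

A probe changes both the depths of the states and the barriers between them. This separation is familiar from trap models and master equations [16], and from steady-state response theory [17]. The first effect can be computed exactly, and the Lemma controls the second. We write $\dot C$ for the derivative of $C$ with respect to the age, at fixed observation time.

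**Proposition 1.** *If $p_{t_w}>0$, then*

$$\Big|V(\tau,t_w)-\int_0^\tau\dot C(\tau',t_w+\tau-\tau')\,d\tau'\Big|\le\sqrt{\frac{D(t_w)-D(t_w+\tau)}2}. \tag{10}$$

*Moreover, $|\dot C(\tau',t)|\le\|\dot p_t\|_1$.*

*Proof.* At $h=0$ we have $\partial_h\mathcal J_h[p]=aj-\mathcal J_0[up]$. The first-order change $q$ of the distribution therefore obeys

$$\dot q=\mathcal Lq+\mathrm{div}(aj)-\mathcal L(up),\qquad q_{t_w}=0.$$

Hence $y=q-up$ obeys

$$\dot y=\mathcal Ly+\mathrm{div}(aj)-u\dot p,\qquad y_{t_w}=-up_{t_w}.$$

Let $r$ be as in the Lemma, with $t_0=t_w$ and $\alpha=a$. At time $t=t_w+\tau$,

$$y_t=-e^{\tau\mathcal L}(up_{t_w})+r_t-\int_0^\tau e^{\tau'\mathcal L}(u\dot p_{t-\tau'})\,d\tau'.$$

Multiply by $u$ and sum over $s$. The left side gives $\chi-C(0,t)$. Since $C(\tau',t')=\sum_su\,e^{\tau'\mathcal L}(up_{t'})$, we obtain

$$V=\int_0^\tau\dot C(\tau',t-\tau')\,d\tau'-\sum_sur_t.$$

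By Cauchy–Schwarz, $|\sum ur_t|\le(\sum r_t^2/p_t)^{1/2}$, and Eq.(7) gives Eq.(10). The last assertion holds because $e^{\tau'\mathcal L}$ contracts the $\ell^1$ norm. ∎

The jump rates do not appear on the right side of Eq.(10). Fast reversible fluctuations, which dominate the bound of [10], cost nothing here.

# 3. Characteristic length scales for subaging

## 3.1 Length scale from finite samples

The ages between $t$ and $2t$ contain $t/\tau$ observation windows. By Eq.(10), a finite violation costs a finite fraction of $k_BT$ in each of them, and a small sample cannot supply that much free energy.

**Theorem 1.** *For every system of Section 2.1 and $0<\tau\le t$,*

$$\Big|\frac1t\int_t^{2t}V(\tau,t_w)\,dt_w\Big|\le\frac{2\tau}t+\sqrt{\frac{\tau\,[D(t)-D(3t)]}{2t}}, \tag{11}$$

$$\frac1t\int_t^{2t}V(\tau,t_w)^2\,dt_w\le2D(0)\,\frac\tau t. \tag{12}$$

*Proof.* Since $D$ decreases,

$$\int_t^{2t}[D(t_w)-D(t_w+\tau)]\,dt_w=\int_t^{t+\tau}\!D-\int_{2t}^{2t+\tau}\!D\le\tau\,[D(t)-D(3t)].$$

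The root mean square over ages of the right side of Eq.(10) is thus at most the last term of Eq.(11). The $\dot C$ term, integrated over $t_w$, equals

$$\int_0^\tau[C(\tau',2t+\tau-\tau')-C(\tau',t+\tau-\tau')]\,d\tau',$$

whose modulus is at most $2\tau$. This proves Eq.(11).

By Eq.(8), the $\dot C$ term is also at most $(\tau/t)\sqrt{D(0)/2}$ in modulus for each $t_w\ge t$. The root mean square of $V$ is then at most $\sqrt{D(0)/2}\,(\tau/t+\sqrt{\tau/t})$, which proves Eq.(12). ∎

We now take the Edwards–Anderson model in dimension $d$,

$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j,\qquad S_i=\pm1,$$

with independent identically distributed couplings of finite mean modulus $\mathbb E|J|$. Each spin receives heat-bath updates at rate 1.

We choose $u=S_i$. An overbar denotes the average over the site $i$, the couplings, and the age $t_w\in[t,2t]$. Suppose the couplings are symmetrically distributed and the sample is prepared in zero field from a random state. Reversing one spin together with its bonds then shows that cross terms between different sites average to zero. In this case $\overline V$ is also the violation per spin for the total magnetization, as measured in [3].

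For $N$ spins with free, periodic or fixed boundaries,

$$D(0)\le\ln\frac1{\min\pi}\le N\ln2+2\beta\sum|J_{ij}|, \tag{13}$$

where the sum runs over the bonds touching the sample. The mean of the right side is at most $bN$, with $b=\ln2+4d\beta\,\mathbb E|J|$. Eq.(12) becomes

$$\overline{V^2}\le2b\,\frac{N\tau}{t}. \tag{14}$$

The FDR thus holds at typical ages whenever $\tau\ll t_w/N$, however far the sample is from equilibrium.

Only the extensivity of $D(0)$ was used. The same conclusion holds for vector spins with finitely many orientations and any anisotropy. It also holds for the Sherrington–Kirkpatrick and $p$-spin models. At ages growing faster than any power of $N$, and hence on their activated time scales, these models obey the FDR at $\tau\sim t_w^\mu$ for every $\mu<1$.

## 3.2 Length scale from frozen cavities

A length can also be defined inside a large sample, by the cavity construction used at equilibrium in [18,11]. Let a periodic sample of any size $N$ age normally until $t_w$. Then freeze all spins outside the cube $B_i$ of odd side $\ell$ centred at $i$, and measure $C$ and $\chi$ for $S_i$. We put $n=\ell^d$ and mark cavity quantities by a superscript $\ell$. They include the average over the frozen configuration.

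We shall also allow a probe of fixed strength $h>0$ on the single spin $S_i$. Let $C_{\pm h}$ and $m_{\pm h}$ be its autocorrelation and its final mean when the probe $\pm h$ is applied from $t_w$ on. Define

$$V_h=1-\frac{C_h+C_{-h}}2-\frac{m_h-m_{-h}}{2\tanh h}. \tag{15}$$

This tends to $V$ as $h\to0$. The proof below shows that it vanishes at equilibrium for every $h$.

Finally, let $\delta(t)=\mathbb E[D(t)-D(2t)]/N\le b$ be the dissipation per spin in the large sample.

**Theorem 2.** *Let $t\ge3$ and $1\le\tau\le t$. With a constant $K$ depending only on $b$,*

$$\big|\overline{V^\ell}\big|\le K\,n\,\ln t\,\sqrt{\tau/t}, \tag{16}$$

$$\big|\overline{V_h^\ell}\big|\le\frac{e^h}{\sinh h}\sqrt{2n\,\delta(t)\,\tau/t}. \tag{17}$$

*Moreover, there is a probability measure $\nu$ on $[0,\infty)$ such that, for all $\tau'\ge0$,*

$$\Big|\overline{C^\ell}(\tau')-\int e^{-\lambda\tau'}\nu(d\lambda)\Big|\le\frac{n\,\delta(t)\,\tau'}{4t}. \tag{18}$$

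*Proof.* Fix the couplings, the site, the age and the frozen configuration, and count time from the freezing. The cavity is a system as in Section 2.1. Its $\pi$ is the conditional Gibbs distribution, and its initial distribution $p>0$ is the conditional aged one. Put $f=p/\pi$ and $\varphi=\sqrt f$.

*Step 1: initial dissipation.* Let $\sigma_0$ be the entropy production rate of the cavity at the instant of freezing. The sum in Eq.(5) is homogeneous of degree one in $p$. Averaging $\sigma_0$ over the frozen configuration therefore gives exactly those terms of the large sample's $\sigma(t_w)$ that flip a spin of $B_i$. Each spin lies in $n$ cubes, so

$$\overline{\sigma_0}=n\,\delta(t)/t. \tag{19}$$

After freezing, the cavity and the large sample dissipate differently. We must therefore express everything in terms of $\sigma_0$.

Let $P_\tau$ be the transition matrix of the cavity. The matrix $Q(s,s')=\pi(s)P_\tau(s,s')$ is symmetric. The spectral inequality $1-e^{-\lambda\tau}\le\lambda\tau$ and Eq.(6) give

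$$\frac12\sum_{s,s'}Q\,(\varphi-\varphi')^2\le\tau\sum_{\rm edges}\kappa\,(\varphi-\varphi')^2\le\frac{\tau\sigma_0}4. \tag{20}$$

*Step 2: autocorrelation.* We have $C=\sum Q\varphi^2uu'$. Put $\tilde C=\sum Q\varphi\varphi'uu'$. This is the expectation of the self-adjoint operator $P_\tau$ in the unit vector $\varphi u$ of $L^2(\pi)$. As a function of $\tau$, it is therefore a probability mixture of exponentials $e^{-\lambda\tau}$ with $\lambda\ge0$. By symmetry,

$$C-\tilde C=\tfrac12\sum Q\,(\varphi-\varphi')^2uu'.$$

Eqs.(19) and (20), the latter being valid for any $\tau\ge0$, give Eq.(18).

*Step 3: finite probe.* Let $Q_h=\pi_hP_\tau^h$, which is again symmetric. Put

$$G(h)=\big\langle e^{hu(0)}[u(\tau)-u(0)]\big\rangle_h=\tfrac12\sum Q_h\,(\varphi^2-\varphi'^2)(u'-u).$$

Since $\kappa_h\le e^{|h|}\kappa$, the argument of Eq.(20) gives $\sum Q_h(\varphi-\varphi')^2\le e^{|h|}\tau\sigma_0/2$. Also $\sum Q_h(\varphi+\varphi')^2\le4e^{|h|}$. By Cauchy–Schwarz,

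$$|G(h)|\le e^{|h|}\sqrt{2\tau\sigma_0}.$$

Writing $e^{hu}=\cosh h+u\sinh h$, we get $G(h)-G(-h)=-2V_h\sinh h$. Averaging and using Eq.(19) proves Eq.(17).

*Step 4: linear response.* Eq.(17) is useless as $h\to0$, so we return to Proposition 1. We need the total dissipation $\Sigma=D(0)-D(\tau)$ of the cavity.

Take $\epsilon=\tau/t$ and $\Phi=\ln(f+\epsilon)$. Clearly $D(0)\le\sum p\Phi$. The Gibbs variational inequality gives

$$D(\tau)\ge\sum p_\tau\Phi-\ln\sum\pi e^\Phi\ge\sum p_\tau\Phi-\epsilon.$$

Therefore

$$\Sigma\le\epsilon+\tfrac12\sum Q\,(f-f')(\Phi-\Phi').$$

For $\varphi>\varphi'$, put $w=\Phi-\Phi'$. Then $0<w\le2\ln(\varphi/\varphi')$, so

$$\frac{\varphi+\varphi'}{\varphi-\varphi'}\le\coth\frac w4\le1+\frac4w.$$

Since $f\le1/\min\pi$ and $\epsilon\ge1/t$, we also have $w\le\Lambda:=\ln(2t/\min\pi)$. Hence $(f-f')(\Phi-\Phi')\le(4+\Lambda)(\varphi-\varphi')^2$, and Eq.(20) yields

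$$\Sigma\le\tau/t+(1+\Lambda/4)\,\tau\sigma_0. \tag{21}$$

It remains to bound the $\dot C$ term of Eq.(10), which is at most $\int_0^\tau\|\dot p_{t'}\|_1dt'$. The integrand is non-increasing, and the total jump rate is at most $n$. By Cauchy–Schwarz and Eq.(6), the interval $[0,1]$ contributes at most

$$\|\dot p_0\|_1\le2\sum_{\rm edges}|j|\le\sqrt{2n\sigma_0}.$$

By Cauchy–Schwarz and Eq.(9), the interval $[1,\tau]$ contributes at most $\sqrt{\Sigma\ln\tau}$. Thus

$$|V|\le\sqrt{2n\sigma_0}+\big(1+\sqrt{\ln t}\big)\sqrt\Sigma. \tag{22}$$

Eq.(13) gives $\overline\Lambda\le bn+\ln2t$. With Eqs.(19) and (21) and Cauchy–Schwarz,

$$\overline{\sqrt\Sigma}\le\sqrt{\tau/t}\,\Big[1+\sqrt{bn\big(1+\tfrac14(bn+\ln2t)\big)}\Big].$$

Inserting this in the average of Eq.(22) proves Eq.(16). ∎

## 3.3 The growth law from both length scales

By *bulk* quantities we mean limits for large periodic samples at fixed times, along a subsequence if necessary. Theorem 2 is uniform in the sample size and passes to this limit. The only part of laws (i) and (ii) that we need is the following.

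**(S)** *There are $0<\mu<1$, $x>0$ and $v>0$ such that, in the bulk, $|\overline V|\ge v$ at $\tau=xt^\mu$ for all large $t$.*

Indeed, suppose that the site- and disorder-averaged violation converges locally uniformly to a continuous function $\mathcal V(\zeta)\ge0$ which is not identically zero. This is the extrapolation made in [3]. Then $\overline V\to\int_1^2\mathcal V(xy^{-\mu})\,dy$, which is positive for a suitable $x$.

Let $L_{\rm fs}(t)$ be the smallest side of a cubic sample that reproduces the bulk $\overline V$ to within $v/2$ at $\tau=xt^\mu$. Let $L_{\rm cav}(t)$ be the smallest side of a cavity that does so. Reproducing the full curves $C$ and $\chi$ to within $v/4$ requires at least these sizes.

**Theorem 3.** *Under (S), for all large $t$,*

$$L_{\rm fs}(t)^d\ge\frac{v^2}{8bx}\,t^{1-\mu},\qquad L_{\rm cav}(t)^d\ge\frac{v}{2K\sqrt x}\,\frac{t^{(1-\mu)/2}}{\ln t}. \tag{23}$$

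*Every sample that reproduces the bulk to within $v/2$ also satisfies*

$$\mathbb E[D(t)-D(3t)]\ge\frac{v^2}{8x}\,t^{1-\mu}. \tag{24}$$

*If (S) and $L_{\rm cav}$ are defined with $V_h$ in place of $V$, then*

$$L_{\rm cav}(t)^d\,\delta(t)\ge\frac{(v\,e^{-h}\sinh h)^2}{8x}\,t^{1-\mu}. \tag{25}$$

*Proof.* The averaged violation in such a sample or cavity has modulus at least $v/2$. Insert this in Eqs.(14), (16), (11) and (17), respectively. For Eq.(11), take $t$ large enough that $2\tau/t\le v/4$. ∎

Consequently, **if either length obeys Eq.(2) with $\psi>0$, or any other law $L=t^{o(1)}$, then (S) is false for every $\mu<1$.** If instead $L_{\rm fs}\sim t^{1/z(T)}$, Eq.(23) requires

$$1-\mu\le d/z(T). \tag{26}$$

A stronger inequality follows from one further assumption, standard in the droplet picture [19]. Suppose that a sample of size $L_{\rm fs}(t)$ has an excess free energy at most of order $L_{\rm fs}^\theta$ at age $t$. Eq.(24) then requires

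$$1-\mu\le\theta/z(T). \tag{27}$$

The power law considered in [1] as an alternative to Eq.(2) has $1/z=0.15\,T/T_g$, that is 0.12 at $0.8T_g$. Eq.(26) allows the measured $\mu=0.87$. Eq.(27), with the usual Ising estimate $\theta\simeq0.2$, requires $\mu>0.97$. Even the largest droplet value, $\theta=(d-1)/2=1$, only permits $\mu\ge0.88$.

The data themselves contradict none of our inequalities, because the violation was measured at $\tau\gtrsim t_w$. What is constrained is their extrapolation to large ages by Eq.(1).

Eq.(18) gives a second criterion, which needs no response measurement. A mixture of decaying exponentials is convex. Suppose that the bulk $\overline C(xt^\mu)$ converges to a function of $x$ that is not convex. Convexity then fails by a fixed amount at three values of $x$. A cavity that reproduces these three values accurately enough must have $n\,\delta(t)\ge{\rm const}\cdot t^{1-\mu}$. This applies to a subaging compressed exponential, the form reported for colloidal gels [20].

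## 3.4 Length scale after a temperature step

Theorem 1 also limits rejuvenation. Let a finite sample reach equilibrium at $T_1$, cool it suddenly to $T_2=T_1-\Delta T$, and count the age from the step. Taylor's formula for the logarithm of the partition function gives

$$D(0)=\int_{\beta_1}^{\beta_2}(\beta_2-\beta)\,{\rm Var}_\beta(H)\,d\beta.$$

Let $c\,k_B$ be the largest disorder-averaged specific heat per spin between the two temperatures. Then $\mathbb ED(0)\le\frac12Nc\,(\Delta T/T_2)^2$, and Eq.(12) gives

$$\overline{V^2}\le Nc\,\Big(\frac{\Delta T}{T_2}\Big)^2\,\frac\tau t\qquad(\tau\le t). \tag{28}$$

A renewed violation of order one at $\tau\le t$ therefore needs a size at least of order $\Delta T^{-2/d}$. If it subages, the size needed is larger by a factor $t^{(1-\mu)/d}$. This holds whether or not temperature chaos causes the rejuvenation.

# 4. Dissipation needed for subaging: how much?

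We now show that a free energy of order $k_BT\,t^{1-\mu}$ is also sufficient, within the class of Section 2.1.

Consider a staircase of states $k=0,\dots,M$, with $\beta H=-Uk$ for some $U>0$, and $u=(-1)^k$. The process starts at $k=0$. Its rates and its coupling to the probe are

$$W(k,k+1)=\omega_k,\qquad W(k+1,k)=e^{-U}\omega_k,\qquad \kappa_h(k,k+1)=\kappa(k,k+1)\,e^{\gamma hu(k)},$$

with $0<\gamma\le1$, so that Eq.(3) holds.

Fix $0<\eta<1$. Choose a smooth function $Y$ on $[0,\infty)$ with $Y(0)=0$, $Y'>0$, and

$$Y(y)=\frac{\tanh(U/2)}{2(1-\mu)}\,y^{1-\mu}\qquad\text{for }y\ge\eta.$$

Define $\rho$ by $(1-e^{-U})\rho(Y(y))=Y'(y)$. For a large time scale $t$, set

$$\omega_k=t^{-\mu}\rho(k/t^{1-\mu}),\qquad M=\lceil Y(4)\,t^{1-\mu}\rceil.$$

**Proposition 2.** *This model has $D(0)=O(t^{1-\mu})$. As $t\to\infty$, uniformly for $\eta t\le t_w\le3t$ and bounded $\tau/t_w^\mu$,*

$$C=e^{-\zeta}+o(1),\qquad \chi=X(1-C)+o(1),\qquad X=1-\gamma\tanh(U/2). \tag{29}$$

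*Proof.* We have $D(0)=\ln\sum_{k\le M}e^{Uk}=UM+O(1)$.

In the time variable $y$, the process $k(yt)/t^{1-\mu}$ has drift $(1-e^{-U})\rho+O(t^{\mu-1})$ away from the two ends. Its martingale part has variance $O(t^{\mu-1})$. The drift is bounded above and below by positive constants for all $k<M$, including $k=0$, so the lower end affects only a vanishing initial interval. Doob's and Gronwall's inequalities then give convergence in probability to $Y(y)$, uniformly on $[0,7/2]$. This is the standard fluid limit [21].

During an observation window, the number of jumps is dominated by a Poisson variable of bounded mean, uniformly for $|h|\le1$. With probability tending to one, the $\omega_k$ encountered are thus all equal to $(1+o(1))\,\omega$, where

$$R:=(1+e^{-U})\,\omega=\tfrac12t_w^{-\mu}.$$

In the limit, $u$ is a two-state process which flips at the rate

$$\omega\big[e^{-(1-\gamma)hu}+e^{-U}e^{-(1+\gamma)hu}\big]=R\,[1-Xhu+O(h^2)].$$

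The same Poisson bound, applied to the likelihood of a path, bounds the second $h$-derivative of $\langle u\rangle_h$. The limit therefore commutes with the first derivative. To first order in $h$,

$$d\langle u\rangle/d\tau=-2R\,(\langle u\rangle-Xh).$$

Since $2R\tau=\zeta+o(1)$, Eq.(29) follows. ∎

The model has Struik scaling over an arbitrarily wide range of ages, with any $0<\mu<1$ and any finite effective temperature $T/X>T$. Both sides of Eqs.(11) and (12) are of order one for it, so the exponent $1-\mu$ in the required dissipation cannot be improved. The steps of the staircase stand for collective moves. We do not claim that a nearest-neighbour model attains Eq.(23).

# 5. Conclusions

An FDR violation that recurs every $t_w^\mu$ consumes a free energy of at least order $k_BT\,t_w^{1-\mu}$ each time the age doubles. A sample of logarithmic size does not contain that much. Laws (i), (ii) and (iii) are therefore incompatible at long times. The constraint $\mu\ge1/2$ of [10] becomes $\mu\ge1-d/z(T)$ for power-law growth of the finite-size length, and no $\mu<1$ survives for activated growth.

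This answers the question raised in [1] within that paper's own description of aging. If Eq.(2) holds with $\psi>0$, the subaging of the FDR-violating relaxation is a transient. If this subaging is asymptotic, the length must grow at least like a power of time, which in Eq.(2) means $\psi=0$.

Theorems 1 and 2 need no assumption about the glassy phase, but they do not decide which alternative the Edwards–Anderson model follows. Our lengths are defined by finite samples and frozen cavities. Identifying them with the length inferred from field changes, or from replica correlations, is the usual assumption that a single length governs aging. For the incompatibility, it is enough that one of our lengths be bounded by some power of that length. It remains open whether the cavity exponent $(1-\mu)/2$, obtained for strictly linear response, can be raised to the value $1-\mu$ obtained for a finite local probe.
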